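# A Short Derivation of the Achievable Rates of Multipair Full-Duplex Massive MIMO Relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the rate formulas of Ngo, Suraweera, Matthaiou, and Larsson for a full-duplex decode-and-forward relay that serves several pairs with zero-forcing (ZF) or maximum-ratio combining/maximum-ratio transmission (MRC/MRT). Derivations of such formulas usually split the effective noise into impairments and evaluate each one, for each hop and each scheme. We leave the effective noise whole. Once the transmitted signals are fixed, its random part is a single inner product, whose variance follows from one elementary identity. One argument then covers both schemes, with no fourth moments, Wishart matrices, or large-array approximations. It recovers the MRC/MRT formula and gives the ZF rate exactly. The original ZF approximation follows, with an error of at most $\log_2\frac{N_{\rm tx}}{N_{\rm tx}-K}$ bits for $K$ pairs and $N_{\rm tx}$ transmit antennas.

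## I. Introduction

Large antenna arrays allow many terminals to share one time-frequency resource under linear processing. Full-duplex operation allows a relay to listen while it forwards, at the cost of loop interference from its own transmitter. Ngo *et al.* [1] combined the two. Their main results are closed forms for the end-to-end achievable rate with estimated channels: an approximate one for ZF [1, Theorem 1] and an exact one for MRC/MRT [1, Theorem 2].

The proof in [1] needs eight expectations per scheme, five on the first hop and three on the second. It draws on two Wishart moment lemmas from [2], and it approximates the ZF loop interference through the law of large numbers. The simplest treatment of the underlying links known to us is the textbook one [3, Ch. 3], which has no loop interference. It takes the two directions and the two schemes in turn. For maximum-ratio processing, it separates estimation error, channel non-orthogonality, and beamforming gain uncertainty, the last of which needs a fourth moment. Later work on full-duplex relays also proceeds term by term [4], or replaces the relay signal in the loop by white noise as a modeling step [5].

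The final formulas are known to have more structure than these calculations suggest. Björnson, Larsson, and Debbah [6] write the maximum-ratio and ZF rates in a common form. Closest to our approach, Neumann *et al.* [7] express the uplink noise power of a Gaussian filter through the covariance of the entire received vector.

Our proof builds this structure in from the start, using classical tools. Fixing the symbols, so that a combiner output becomes a Gaussian quadratic form, is standard in error-probability analysis [8]. The Gaussian case of Lemma 1 is an instance of Reed's moment theorem [9], and we prove it by the familiar rotation of an independent copy (see, e.g., [10]). The projection in Lemma 2 is the usual description of the ZF receiver [11, Sec. 8.3]. Our contributions are as follows.

1. We prove both theorems of [1] together, with one application of Lemma 1 per hop. Gain uncertainty, interpair interference, and loop interference are never evaluated separately. Nor does the desired user need a variance calculation of its own. The only other inputs are the mean gain and the mean squared norm of a filter.
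2. The same argument gives the ZF rate exactly whenever both arrays have more than $K$ antennas, and so quantifies the approximation in [1]. The exact formula is a small correction, and our claim concerns the proof rather than priority for that formula.

*Notation:* The superscripts $*$, $T$, and $H$ denote conjugation, transposition, and conjugate transposition. The $k$th column of a matrix $\mathbf G$ is $\mathbf g_k$. We write $\operatorname{Var}(X)=\mathbb E|X-\mathbb EX|^2$ and use $\mathcal{CN}$ for the circularly symmetric complex Gaussian law.

## II. System Model

The model is that of [1]. There are $K$ single-antenna sources and $K$ single-antenna destinations, connected only through a relay with $N_{\rm rx}$ receive and $N_{\rm tx}$ transmit antennas. In one channel use, the relay and the destinations observe

$$
\mathbf y_{\tt R}=\sqrt{p_{\tt S}}\,\mathbf G_{\tt SR}\mathbf x+\sqrt{p_{\tt R}}\,\mathbf G_{\tt RR}\mathbf s+\mathbf n_{\tt R},
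\qquad
\mathbf y_{\tt D}=\sqrt{p_{\tt R}}\,\mathbf G_{\tt RD}^T\mathbf s+\mathbf n_{\tt D}.
\tag{1}
$$

Here $\mathbf x$ holds the source symbols, $\mathbf s$ is the relay signal, and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. The loop channel $\mathbf G_{\tt RR}$ has i.i.d. $\mathcal{CN}(0,\sigma_{\tt LI}^2)$ entries.

A statement without the label $\tt SR$ or $\tt RD$ applies to either hop, with $N=N_{\rm rx}$ or $N=N_{\rm tx}$, respectively. Thus $\mathbf G$ is $N\times K$, with independent columns $\mathbf g_k\sim\mathcal{CN}(\mathbf 0,\beta_k\mathbf I_N)$ and $\beta_k>0$.

### A. Channel Estimation

Minimum mean-square-error estimation from orthogonal pilots of length $\tau\ge 2K$ and power $p_{\rm p}>0$ gives $\mathbf G=\hat{\mathbf G}+\mathbf E$. The columns of $\hat{\mathbf G}$ and $\mathbf E$ are independent, with

$$
\hat{\mathbf g}_k\sim\mathcal{CN}(\mathbf 0,\sigma_k^2\mathbf I_N),\qquad
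\mathbf e_k\sim\mathcal{CN}\big(\mathbf 0,(\beta_k-\sigma_k^2)\mathbf I_N\big),\qquad
\sigma_k^2=\frac{\tau p_{\rm p}\beta_k^2}{\tau p_{\rm p}\beta_k+1}.
$$

The arrays $\hat{\mathbf G}_{\tt SR}$, $\mathbf E_{\tt SR}$, $\hat{\mathbf G}_{\tt RD}$, $\mathbf E_{\tt RD}$, $\mathbf G_{\tt RR}$, $\mathbf n_{\tt R}$, and $\mathbf n_{\tt D}$ are mutually independent.

### B. Data Transmission

On each hop, the relay computes an $N\times K$ filter matrix $\mathbf V$ from $\hat{\mathbf G}$. It detects $x_k$ from $r_k$ while forwarding a vector $\mathbf x'$ of previously decoded symbols:

$$
r_k=\mathbf v_{{\tt SR},k}^H\mathbf y_{\tt R},\qquad
\mathbf s=\mathbf A\mathbf x',\qquad
\mathbf A=\alpha\mathbf V_{\tt RD}^*.
\tag{2}
$$

Both $\mathbf x$ and $\mathbf x'$ have mean zero and identity covariance. The pair $(\mathbf x,\mathbf x')$ is independent of the channels, the estimates, and the noise. Define

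$$
c_k=\mathbb E\{\mathbf v_k^H\mathbf g_k\},\qquad q_k=\mathbb E\|\mathbf v_k\|^2 .
$$

The constant $\alpha>0$ is set by the power constraint

$$
\mathbb E\|\mathbf s\|^2=1,\qquad\text{that is,}\qquad \alpha^{-2}=\sum_{j=1}^K q_{{\tt RD},j}.
\tag{3}
$$

### C. ZF and MRC/MRT Processing

The two schemes are

$$
\mathbf V=\hat{\mathbf G}\big(\hat{\mathbf G}^H\hat{\mathbf G}\big)^{-1}\quad\text{(ZF, with }N>K),
\qquad
\mathbf V=\hat{\mathbf G}\quad\text{(MRC/MRT)}.
$$

The receiver matrix called $\mathbf W$ in [1] is $\mathbf V_{\tt SR}^*$.

## III. Achievable Rate Analysis

The rate studied in [1] rests on the worst-case noise bound of [12], in which each receiver uses only its mean gain. Define the effective noises by

$$
\tilde n_{{\tt R},k}=r_k-\sqrt{p_{\tt S}}\,c_{{\tt SR},k}\,x_k,
\qquad
\tilde n_{{\tt D},k}=y_{{\tt D},k}-\sqrt{p_{\tt R}}\,\alpha\,c_{{\tt RD},k}\,x'_k .
\tag{4}
$$

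The end-to-end rate of pair $k$ is $R_k=\log_2\big(1+\min\{\gamma_{{\tt SR},k},\gamma_{{\tt RD},k}\}\big)$, where

$$
\gamma_{{\tt SR},k}=\frac{p_{\tt S}|c_{{\tt SR},k}|^2}{\mathbb E|\tilde n_{{\tt R},k}|^2},
\qquad
\gamma_{{\tt RD},k}=\frac{p_{\tt R}\alpha^2|c_{{\tt RD},k}|^2}{\mathbb E|\tilde n_{{\tt D},k}|^2}.
\tag{5}
$$

*Remark 1:* These are exactly the ratios in [1, Sec. IV]. There the denominators are expanded into their uncorrelated parts:

$$
\begin{aligned}
\mathbb E|\tilde n_{{\tt R},k}|^2&=p_{\tt S}\operatorname{Var}(\mathbf v_k^H\mathbf g_k)+p_{\tt S}\sum_{j\ne k}\mathbb E|\mathbf v_k^H\mathbf g_j|^2+p_{\tt R}\,\mathbb E\|\mathbf v_k^H\mathbf G_{\tt RR}\mathbf A\|^2+\mathbb E\|\mathbf v_k\|^2,\\
\mathbb E|\tilde n_{{\tt D},k}|^2&=p_{\tt R}\operatorname{Var}(\mathbf g_k^T\mathbf a_k)+p_{\tt R}\sum_{j\ne k}\mathbb E|\mathbf g_k^T\mathbf a_j|^2+1 .
\end{aligned}
$$

Our proof does not use these expansions.

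**Theorem 1.** *With ZF processing and any $N_{\rm rx},N_{\rm tx}>K$,*

$$
R_k=\log_2\!\left(1+\min\left\{
\frac{p_{\tt S}(N_{\rm rx}-K)\sigma_{{\tt SR},k}^2}{p_{\tt S}\sum_{j}(\beta_{{\tt SR},j}-\sigma_{{\tt SR},j}^2)+p_{\tt R}\sigma_{\tt LI}^2+1},\;
\frac{N_{\rm tx}-K}{\sum_j\sigma_{{\tt RD},j}^{-2}}\cdot\frac{p_{\tt R}}{p_{\tt R}(\beta_{{\tt RD},k}-\sigma_{{\tt RD},k}^2)+1}
\right\}\right).
\tag{6}
$$

*Let $R_k^{\tt ZF}$ be the approximation of [1, Theorem 1], which is (6) with $p_{\tt R}\sigma_{\tt LI}^2$ replaced by $p_{\tt R}\sigma_{\tt LI}^2(1-K/N_{\rm tx})$. Then*

$$
0\le R_k^{\tt ZF}-R_k\le\log_2\frac{N_{\rm tx}}{N_{\rm tx}-K}.
\tag{7}
$$

**Theorem 2.** *With MRC/MRT processing and any $N_{\rm rx},N_{\rm tx}\ge1$,*

$$
R_k=\log_2\!\left(1+\min\left\{
\frac{p_{\tt S}N_{\rm rx}\sigma_{{\tt SR},k}^2}{p_{\tt S}\sum_j\beta_{{\tt SR},j}+p_{\tt R}\sigma_{\tt LI}^2+1},\;
\frac{\sigma_{{\tt RD},k}^4}{\sum_j\sigma_{{\tt RD},j}^2}\cdot\frac{p_{\tt R}N_{\rm tx}}{p_{\tt R}\beta_{{\tt RD},k}+1}
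\right\}\right).
\tag{8}
$$

*Proof of both theorems:* See the Appendix.

*Remark 2:* The factor $1-K/N_{\rm tx}$ has a simple origin. In the loop term, [1] replaces the Gram matrix inside the ZF precoder by its mean while keeping $\alpha$ unchanged. The modified precoder radiates average power $1-K/N_{\rm tx}$ instead of $1$. The loop interference depends on the precoder only through this power, which (3) already specifies.

## IV. Performance Evaluation

The bound (7) is uniform in the powers, the large-scale fading, and $N_{\rm rx}$. For $K=10$ it is about $0.32$, $0.15$, and $0.07$ bits at $N_{\rm tx}=50$, $100$, and $200$, respectively.

As an example, take $K=10$, $\tau=20$, $N_{\rm rx}=N_{\rm tx}=100$, all $\beta_k=1$, and $p_{\tt S}=p_{\tt R}=p_{\rm p}=\sigma_{\tt LI}^2=10$. The first hop is then the bottleneck. Formula (6) gives $R_k\approx3.296$ bits, while $R_k^{\tt ZF}\approx3.431$ bits. The approximation is therefore close but optimistic.

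## V. Conclusion

The achievable rates of the multipair full-duplex relay can be found without decomposing the effective noise. Conditioning on the transmitted signals reduces each hop to the variance of one inner product, for ZF and MRC/MRT alike. This shortens the derivation and removes its only approximation.

## Appendix

### A. Variance of an Inner Product

The first lemma says that, for this variance, jointly circular Gaussian vectors behave as if they were independent.

**Lemma 1.** *Let $\mathbf h\sim\mathcal{CN}(\mathbf 0,\rho\mathbf I_N)$ and $\mathbb E\|\mathbf f\|^2<\infty$. If $\mathbf f$ and $\mathbf h$ are independent, or jointly circularly symmetric Gaussian, then*

$$
\operatorname{Var}(\mathbf f^H\mathbf h)=\rho\,\mathbb E\|\mathbf f\|^2 .
$$

*Proof:* In the independent case, $\mathbf f^H\mathbf h$ is $\mathcal{CN}(0,\rho\|\mathbf f\|^2)$ given $\mathbf f$, and the claim follows.

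In the Gaussian case, take an independent copy $(\mathbf f',\mathbf h')$ of $(\mathbf f,\mathbf h)$. Put $\mathbf f_\pm=(\mathbf f\pm\mathbf f')/\sqrt2$ and $\mathbf h_\pm=(\mathbf h\pm\mathbf h')/\sqrt2$. Then $(\mathbf f_+,\mathbf h_+)$ and $(\mathbf f_-,\mathbf h_-)$ are again independent copies of $(\mathbf f,\mathbf h)$, and

$$
\mathbf f^H\mathbf h-\mathbf f'^H\mathbf h'=\mathbf f_+^H\mathbf h_-+\mathbf f_-^H\mathbf h_+ .
$$

The left side has mean square $2\operatorname{Var}(\mathbf f^H\mathbf h)$. By the independent case, each term on the right has mean square $\rho\,\mathbb E\|\mathbf f\|^2$. These two terms are uncorrelated, because multiplying $(\mathbf f_-,\mathbf h_-)$ by $\sqrt{-1}$ preserves the joint law and reverses the sign of $(\mathbf f_+^H\mathbf h_-)(\mathbf f_-^H\mathbf h_+)^*$. ∎

### B. Gain and Norm of the Filters

**Lemma 2.** *For both schemes, $\mathbb E\{\mathbf V^H\mathbf G\}=\operatorname{diag}(c_1,\dots,c_K)$. Moreover,*

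$$
c_k=q_k=N\sigma_k^2\quad\text{(MRC/MRT)},\qquad
c_k=1,\quad q_k=\frac1{(N-K)\sigma_k^2}\quad\text{(ZF)}.
$$

*Proof:* For MRC/MRT, $q_k=N\sigma_k^2$ is immediate.

For ZF, let $\mathbf t$ be the projection of $\hat{\mathbf g}_k$ onto the orthogonal complement of the other columns of $\hat{\mathbf G}$. The vector $\mathbf t/\|\mathbf t\|^2$ lies in the column space of $\hat{\mathbf G}$ and has inner product $\delta_{jk}$ with $\hat{\mathbf g}_j$. These properties characterize $\mathbf v_k$, so $\|\mathbf v_k\|^2=\|\mathbf t\|^{-2}$. Given the other columns, $\mathbf t$ has $N-K+1$ i.i.d. $\mathcal{CN}(0,\sigma_k^2)$ coordinates in an orthonormal basis of that complement. Hence

$$
q_k=\int_0^\infty\mathbb E\,e^{-\lambda\|\mathbf t\|^2}\,d\lambda
=\int_0^\infty\frac{d\lambda}{(1+\lambda\sigma_k^2)^{N-K+1}}
=\frac1{(N-K)\sigma_k^2}.
$$

Finally, $\mathbf E$ has mean zero and is independent of $\mathbf V$, so $\mathbb E\{\mathbf V^H\mathbf G\}=\mathbb E\{\mathbf V^H\hat{\mathbf G}\}$. This equals $N\operatorname{diag}(\sigma_1^2,\dots,\sigma_K^2)$ for MRC/MRT and $\mathbf I_K$ for ZF. ∎

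### C. Proof of Theorems 1 and 2

Let $\mathbf U$ be the part of the channel that the filter does not invert, and let $b_j$ be the variance of the entries of its $j$th column:

$$
\mathbf U=\mathbf G,\quad b_j=\beta_j\quad\text{(MRC/MRT)},\qquad
\mathbf U=\mathbf E,\quad b_j=\beta_j-\sigma_j^2\quad\text{(ZF)}.
$$

Both schemes have the following two properties.

- **(P1)** The matrix $\mathbf V^H(\mathbf G-\mathbf U)$ is deterministic. It is $\mathbf 0$ for MRC/MRT and $\mathbf I_K$ for ZF.
- **(P2)** The matrices $\mathbf V$ and $\mathbf U$ are jointly circularly symmetric Gaussian (MRC/MRT) or independent (ZF).

*1) First hop:* Condition on $(\mathbf x,\mathbf s)$. This pair is independent of $(\hat{\mathbf G}_{\tt SR},\mathbf E_{\tt SR},\mathbf G_{\tt RR},\mathbf n_{\tt R})$, whose law is therefore unchanged. Then

$$
\mathbf z=\sqrt{p_{\tt S}}\,\mathbf U\mathbf x+\sqrt{p_{\tt R}}\,\mathbf G_{\tt RR}\mathbf s+\mathbf n_{\tt R}\sim\mathcal{CN}(\mathbf 0,\rho\mathbf I),
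\qquad
\rho=p_{\tt S}\sum_j b_j|x_j|^2+p_{\tt R}\sigma_{\tt LI}^2\|\mathbf s\|^2+1 .
$$

By Lemma 2, the conditional mean of $r_k$ is $\sqrt{p_{\tt S}}\,c_kx_k$, which is the term subtracted in (4). By (P1), $r_k$ and $\mathbf v_k^H\mathbf z$ differ by a constant. By (P2), Lemma 1 applies to $(\mathbf v_k,\mathbf z)$. Thus

$$
\mathbb E\{|\tilde n_{{\tt R},k}|^2\mid\mathbf x,\mathbf s\}=\operatorname{Var}(\mathbf v_k^H\mathbf z\mid\mathbf x,\mathbf s)=\rho\,q_k .
$$

Averaging with $\mathbb E|x_j|^2=\mathbb E\|\mathbf s\|^2=1$ gives

$$
\gamma_{{\tt SR},k}=\frac{c_k^2}{q_k}\cdot\frac{p_{\tt S}}{p_{\tt S}\sum_jb_j+p_{\tt R}\sigma_{\tt LI}^2+1}.
\tag{9}
$$

*2) Second hop:* Condition on $\mathbf x'$, and put $\mathbf f=\mathbf s^*=\alpha\mathbf V\mathbf x'^*$. Then $y_{{\tt D},k}=\sqrt{p_{\tt R}}\,\mathbf f^H\mathbf g_k+n_{{\tt D},k}$.

By Lemma 2, the conditional mean of $y_{{\tt D},k}$ is $\sqrt{p_{\tt R}}\,\alpha c_kx'_k$, which is again the term subtracted in (4). By (P1), $\mathbf f^H\mathbf g_k$ and $\mathbf f^H\mathbf u_k$ differ by a constant. By (P2), Lemma 1 applies to $(\mathbf f,\mathbf u_k)$. Thus

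$$
\mathbb E\{|\tilde n_{{\tt D},k}|^2\mid\mathbf x'\}=p_{\tt R}\,b_k\,\mathbb E\{\|\mathbf s\|^2\mid\mathbf x'\}+1 .
$$

Averaging and using (3) gives

$$
\gamma_{{\tt RD},k}=\frac{c_k^2}{\sum_jq_j}\cdot\frac{p_{\tt R}}{p_{\tt R}b_k+1}.
\tag{10}
$$

Inserting the values from Lemma 2 into (9) and (10) proves (6) and (8).

*3) The approximation:* Let $\theta=1-K/N_{\rm tx}\in(0,1)$. Multiplying $p_{\tt R}\sigma_{\tt LI}^2$ by $\theta$ scales the denominator of $\gamma_{{\tt SR},k}$ by a factor in $[\theta,1]$ and leaves $\gamma_{{\tt RD},k}$ unchanged. It therefore scales $1+\min\{\gamma_{{\tt SR},k},\gamma_{{\tt RD},k}\}$ by a factor in $[1,1/\theta]$. Taking logarithms proves (7). ∎
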